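\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[The sharp threshold for ground states]{The sharp growth threshold for ground states of bi-harmonic equations with trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\Delta^2u+V(x)u=f(u)$ in $\R^4$, where $f=F'$ has critical exponential growth with exponent $\alpha_0$ and $V$ is a constant or a trapping potential. When $\Delta^2+V$ is positive, we prove that a ground state exists if
\[
\alpha_0^2\liminf_{t\to+\infty}t^2F(t)e^{-\alpha_0t^2}>96\,e^{-8/3-h_V},
\]
where $h_V$ is the supremum of the Robin function of $\Delta^2+V$. The constant is optimal for every such potential, and equality cannot be allowed: otherwise the Nehari manifold may contain no minimizer. For constant potentials we give a sharp condition for existence at the threshold frequency. For slowly decaying wells we also treat indefinite operators, and obtain ground states of $\Delta^2u+V(x)u=\lambda ue^{2u^2}$ for all $0<\lambda<\lim_{|x|\to\infty}V(x)$.
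\end{abstract}

\maketitle
{\small\textbf{Keywords:} Trapping potential; ground states; bi-harmonic equations; Adams inequality; Robin function.

\textbf{MSC.} 35J91, 35J35, 46E35.}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\Delta^2u+V(x)u=f(u),\qquad u\in H^2(\R^4).
\end{equation}
The nonlinearity has \emph{critical exponential growth}, that is, for some $\alpha_0>0$,
\begin{equation}\label{crit}
\lim_{|t|\to\infty}|f(t)|e^{-\alpha t^2}=
\begin{cases}0,&\alpha>\alpha_0,\\ +\infty,&\alpha<\alpha_0.\end{cases}
\end{equation}
This notion comes from the inequality of Adams \cite{A}. Its version on the whole space, due to Lam and Lu \cite{LL}, says that for each $\tau>0$
\begin{equation}\label{adams}
\sup\Big\{\int_{\R^4}(e^{u^2}-1)\,dx:\ \|\Delta u\|_2^2+\tau\|u\|_2^2\le32\pi^2\Big\}<\infty .
\end{equation}
Compactness can be lost by translation, and also by concentration at the energy level $16\pi^2/\alpha_0$. Since de Figueiredo, Miyagaki and Ruf \cite{DMR}, the usual way to stay below such a level has been a lower bound on $f$ at infinity. See Sani \cite{S} for the bi-harmonic case.

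For a constant potential $V=\gamma$, Chen, Lu and Zhu \cite{CLZ1} introduced the Adams ratio. With $F(t)=\int_0^tf$, its form in \cite{CLZ2} is
\[
\gamma^*=\sup\Big\{\mathcal R(u):\ u\ne0,\ \|\Delta u\|_2^2\le\frac{32\pi^2}{\alpha_0}\Big\},\qquad
\mathcal R(u)=\frac{2\int F(u)\,dx}{\|u\|_2^2}.
\]
It is finite when $t^2F(t)e^{-\alpha_0t^2}$ is bounded, by the inequality of Masmoudi and Sani \cite{MS}. In \cite{CLZ2} the same authors show that the infimum on the Nehari manifold is attained for $\gamma<\gamma^*$ and is not attained for $\gamma>\gamma^*$. The case $\gamma=\gamma^*$ is not covered. For the Laplacian in $\R^2$ with a constant potential, the sharp growth constant and the endpoint were analysed by Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}, using symmetrization.

For the trapping potentials of Rabinowitz \cite{R}, the main theorem of \cite{CLZ1} gives a ground state of
\begin{equation}\label{model}
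\Delta^2u+V(x)u=\lambda ue^{2u^2}
\end{equation}
when $0<\lambda<\inf V<V_\infty=\lim_{|x|\to\infty}V$. (The bound $V\le V_\infty$ is used in the proof, and is made explicit in \cite{CLZ2}.) The best later result known to us is \cite[Theorem 2.6]{CLZ2}. It treats nonnegative potentials vanishing on a ball, and $f\in C^1$ with the Ambrosetti--Rabinowitz condition and $f(t)/t$ monotone, provided that $V_\infty<\gamma^*$.

That last condition sees only the value of $V$ at infinity, and takes no account of the well. We will find the optimal growth condition on $f$ for each potential with $\Delta^2+V>0$. We will also study the endpoint $\gamma=\gamma^*$ and the range $\lambda\ge\inf V$ in \eqref{model}.

\section{The main results}

Throughout, we assume
\begin{itemize}
\item[(V)] $V$ is continuous and $V\le V_\infty:=\lim_{|x|\to\infty}V(x)\in(0,\infty)$.
\end{itemize}
Thus $V$ may be constant, and it may change sign. Put
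\[
W=V_\infty-V,\qquad L=\Delta^2+V,\qquad Q(u)=\int(|\Delta u|^2+Vu^2)\,dx,
\]
and $I(u)=\frac12Q(u)-\int F(u)\,dx$. A \emph{ground state} is a nontrivial solution whose energy $I$ is least among all nontrivial solutions. We write $L>0$ if $\inf\spec L>0$.

If $0\notin\spec L$, let $\Gamma(x,y)$ be the kernel of $32\pi^2L^{-1}$. We define the Robin function $h$ and the threshold $\ell_V$ by
\[
h(x)=\lim_{y\to x}\big(\Gamma(x,y)+4\log|x-y|\big),\qquad h_V=\sup h,\qquad \ell_V=96\,e^{-8/3-h_V}.
\]
For $V\equiv\gamma$ we shall see that
\[
\ell_V=\gamma/\kappa,\qquad \kappa=\tfrac16e^{14/3-4C_E}=1.761\ldots,
\]
where $C_E$ is Euler's constant. Our first result is an estimate for concentrating sequences. Let
\[
\Psi(t)=e^{t^2}-1-t^2,\qquad P(t)=\frac{\Psi(t)}{1+t^2},\qquad A(u)=\int P(u)\,dx .
\]

\begin{theorem}\label{T1}
Let $L>0$. If $u_k\in H^2(\R^4)$ satisfy $\int\Psi(u_k)\,dx=16\pi^2/\ell_V$ and $A(u_k)\to0$, then
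\[
\liminf_{k\to\infty}\frac{\frac12Q(u_k)-16\pi^2}{A(u_k)}\ge\ell_V .
\]
\end{theorem}

We apply it to \eqref{eq} under the following conditions.
\begin{itemize}
\item[(f1)] $f$ is continuous, satisfies \eqref{crit}, and $f(t)=o(t)$ as $t\to0$.
\item[(f2)] $tf(t)>2F(t)>0$ for $t\neq0$, and $F(t)=o(tf(t))$ as $|t|\to\infty$.
\item[(f3)] $f(t)/|t|$ is strictly increasing on $(-\infty,0)$ and on $(0,\infty)$.
\end{itemize}
Condition (f2) is weaker than the pair of conditions used in \cite{CLZ2}, namely the Ambrosetti--Rabinowitz condition and $F\le M_0|f|$ at infinity. It also follows from (f1) and (f3). Indeed, these give $0<2F<tf$ and $F(t)-F((1-\eta)t)\le\eta tf(t)$ for $0<\eta<1$, while $F((1-\eta)t)=o(F(t))$ by \eqref{crit}. Set
\[
\ell(f)=\alpha_0^2\liminf_{t\to+\infty}\frac{t^2F(t)}{e^{\alpha_0t^2}},\qquad
\bar\ell(f)=\alpha_0^2\limsup_{|t|\to\infty}\frac{t^2F(t)}{e^{\alpha_0t^2}} .
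\]

\begin{theorem}\label{T2}
Let $L>0$.

(a) Assume (f1) and (f2). If $\ell(f)>\ell_V$, or if $V_\infty<\gamma^*$, then \eqref{eq} has a ground state, and its energy is less than $16\pi^2/\alpha_0$. Under (f3) it minimizes $I$ on the Nehari manifold $\mathcal N=\{u\ne0:I'(u)u=0\}$.

(b) Let $0<\ell\le\ell_V$ and $\alpha_0>0$. There is a smooth odd $f$ with $\ell(f)=\bar\ell(f)=\ell$, satisfying (f1)--(f3) and the two conditions of \cite{CLZ2} just mentioned, for which $\inf_{\mathcal N}I=16\pi^2/\alpha_0$ is not attained. In particular, no nontrivial solution has energy at most $16\pi^2/\alpha_0$.
\end{theorem}

\begin{remark}\label{rem}
If $L>0$ and $V$ is not constant, then $\ell_V<V_\infty/\kappa$. If moreover $V\le0$ on a ball of radius $R$, as in \cite{CLZ2}, then $\ell_V\le96e^{-2/3}R^{-4}$. This bound does not involve $V_\infty$. So part (a) applies to potentials with $V_\infty$ arbitrarily far above $\gamma^*$.
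\end{remark}

For constant potentials we obtain the following.

\begin{theorem}\label{T3}
Assume (f1) and (f2).

(a) $\gamma^*\ge\kappa\,\ell(f)$.

(b) If $\kappa\,\bar\ell(f)<\gamma^*<\infty$, then \eqref{eq} with $V\equiv\gamma^*$ has a ground state, and this function attains the supremum $\gamma^*$.

(c) For each $\ell\in(0,\infty)$ there is an $f$ with $\ell(f)=\bar\ell(f)=\ell$ and $\gamma^*=\kappa\ell$, such that \eqref{eq} with $V\equiv\gamma^*$ has no nontrivial solution of energy at most $16\pi^2/\alpha_0$.
\end{theorem}

Next we drop the positivity of $L$, for wells which do not decay exponentially:
\begin{equation}\label{tail}
\int W(x)e^{\eps|x|}\,dx=\infty\quad\text{for every }\eps>0 .
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{tail}, (f1) and (f3). Suppose either that $V_\infty<\gamma^*$, or that $0\notin\spec L$ and $\ell(f)>\ell_V$. Then \eqref{eq} has a ground state.
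\end{theorem}

\begin{corollary}\label{cor}
Equation \eqref{model} has a ground state whenever $0<\lambda<\inf\spec(\Delta^2+V)$. If \eqref{tail} holds, it has one for every $\lambda\in(0,V_\infty)$, including the eigenvalues of $\Delta^2+V$.
\end{corollary}

We do not know whether \eqref{tail} can be removed, nor whether $\ell_V$ remains optimal for indefinite $L$. Our nonexistence statements do not exclude solutions of higher energy.

Theorem \ref{T1} is of Carleson--Chang type \cite{CC}. The constant $\frac{\pi^2}{6}e^{5/3}$ behind it was found by blow-up analysis of maximizers in \cite{LY,CLZ3}. Our proof applies to arbitrary sequences. It combines the logarithmic Hardy--Littlewood--Sobolev inequality with a comparison of two level sets, in the spirit of the Adams--Garsia lemma \cite{A}. In the plane, Onofri's inequality was used for a similar purpose in \cite{IM}, and a dual principle for the Moser--Trudinger inequality is developed in \cite{LS}. The Robin function plays an analogous role in the three-dimensional Brezis--Nirenberg problem \cite{D}. Theorem \ref{T3} is a bi-harmonic counterpart of results in \cite{IMNS}. Theorem \ref{T4} follows the approach of \'Ev\'equoz and Weth \cite{EW} to subcritical second order equations.

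Section 3 contains the proof of Theorem \ref{T1}. Section 4 deals with compactness and the minimax level. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 5, 6 and 7.

Replacing $u$ by $\sqrt{\alpha_0}\,u$ changes none of $\ell(f)$, $\bar\ell(f)$, $\gamma^*$, so from now on $\alpha_0=1$. The letters $c$ and $C$ stand for positive constants whose values may change.

\section{A sharp Adams type estimate for concentrating sequences}

We first describe the Green function. Let $L_0=\Delta^2+V_\infty$, and let $\Gamma_0(x-y)$ be the kernel of $32\pi^2L_0^{-1}$. For $V_\infty=1$, the identity $(|\xi|^4+1)^{-1}=\operatorname{Im}(|\xi|^2-i)^{-1}$ gives
\[
\Gamma_0(x)=\frac8{|x|}\operatorname{Im}\big(\zeta K_1(\zeta|x|)\big),\qquad \zeta=e^{-i\pi/4},
\]
where $K_1$ is the modified Bessel function. In general, replace $x$ by $V_\infty^{1/4}x$. Hence $\Gamma_0$ decays exponentially. Since $K_1(z)=\frac1z+\frac z2(\log\frac z2+C_E-\frac12)+o(z)$, we have as $x\to0$
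\[
\Gamma_0(x)=4\log\frac1{|x|}+h_\infty+o(1),\qquad h_\infty=\log\frac{16}{V_\infty}+2-4C_E .
\]
This gives the value of $\kappa$.

If $0\notin\spec L$, then $L^{-1}=L_0^{-1}+L_0^{-1}TL_0^{-1}$, where $T=W+WL^{-1}W$ is bounded on $L^2$. Therefore $\Gamma(x,y)=\Gamma_0(x-y)+D(x,y)$ with
\[
D(x,y)=\frac1{32\pi^2}\big\langle\Gamma_0(\cdot-x),T\Gamma_0(\cdot-y)\big\rangle_{L^2}.
\]
As $\Gamma_0\in L^2$, the kernel $D$ is bounded and uniformly continuous, and $\|D\rho\|_{H^2}\le C\|\rho\|_1$. In particular $h(x)=h_\infty+D(x,x)$ is bounded, and
\begin{equation}\label{robin}
\Gamma(x,y)=4\log\frac1{|x-y|}+h(x)+o(1)\quad\text{uniformly as }|x-y|\to0 .
\end{equation}
If $0\le\mu\le e^N$ with $N\geq0$, $\int\mu\le1$ and $0<r\le1$, then
\begin{equation}\label{bath}
\int|\Gamma(x,y)|\mu(y)\,dy\le N\int_{B_r(x)}\mu\,dy+C_r .
\end{equation}
To see this, use $4\log\frac1{|x-y|}\le N+4\log^+\frac{e^{-N/4}}{|x-y|}$ on $B_r(x)$.

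\begin{proof}[Proof of Remark \ref{rem}]
If $L>0$ and $W(x)>0$, then $D(x,x)>0$. For the second claim, note that $\int\rho L^{-1}\rho=\max_u(2\int\rho u-Q(u))$, and restrict $u$ to $H_0^2(B_R)$. Letting $\rho$ concentrate at the centre shows that $h_V$ is at least the Robin constant of the clamped ball. The corresponding kernel with pole at the centre is $4\log(R/|x|)+2|x|^2/R^2-2$. Hence $h_V\ge4\log R-2$.
\end{proof}

We use the sharp inequality of Carlen--Loss \cite{CL} and Beckner \cite{B}: for every bounded probability density $\rho$ on $\R^4$ with compact support,
\begin{equation}\label{hls}
4\iint\rho(x)\rho(y)\log\frac1{|x-y|}\le\int\rho\log\rho+C_H,\qquad C_H=\frac53+\log\frac{\pi^2}6 .
\end{equation}
Equality holds for the non-compactly supported density $\rho_*=6\pi^{-2}(1+|x|^2)^{-4}$. Note that
\begin{equation}\label{M}
M:=16\pi^2/\ell_V=e^{1+C_H+h_V}.
\end{equation}

For the rest of this section $L>0$. We equip $H^2$ with the equivalent norm $\|u\|^2=Q(u)/32\pi^2$ and its scalar product, so that $(\Gamma\rho,u)=\int\rho u$. Given $u$ and an integer $j\ge1$, let $\Omega_j=\{j\le u^2<j+1\}$. If $|\Omega_j|>0$, put
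\[
\rho_j=|\Omega_j|^{-1}\operatorname{sgn}(u)\chi_{\Omega_j},\qquad N_j=\log^+\frac1{|\Omega_j|}+C_0 .
\]
By \eqref{bath} we can fix $C_0$ so that $\|\Gamma\rho_j\|_\infty\le N_j$. Then
\begin{equation}\label{bands}
(u,\Gamma\rho_j)\ge\sqrt j,\qquad |(\Gamma\rho_j,\Gamma\rho_n)|\le\min(N_j,N_n).
\end{equation}
It follows that $\|u-j^{-1/2}\Gamma\rho_j\|^2\le\|u\|^2-2+N_j/j$. Since $\|D\rho_j\|\le C$,
\begin{equation}\label{dec}
u=j^{-1/2}\,\Gamma_0*\rho_j+z_j,\qquad \|z_j\|^2\le C\Big(\|u\|^2-2+\frac{N_j+1}j\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We omit the index $k$. If the conclusion fails, then along a subsequence $\|u\|^2\le1+\delta$, where $\delta=A(u)/M\to0$. It suffices to prove the conclusion under this additional assumption.

Since $\int\Psi(u)=M$, we have $|\Omega_j|\le Ce^{-j}$. Hence, for a fixed large $C_1$, the numbers $d_j=C_1-j-\log|\Omega_j|\in(0,\infty]$ satisfy
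\[
d_j\ge1,\qquad N_j\le j+d_j,\qquad \int_{\Omega_j}\Psi(u)\le Ce^{-d_j}.
\]
For each $k$ we have $d_j/j\to\infty$ as $j\to\infty$, because $e^{\beta u^2}-1\in L^1$ for all $\beta$. Let $n$ minimize $d_j/j$, and put $\omega=d_n/n$. For every $J$,
\[
M\le(1+J)A(u)+C\sum_{j\ge J}e^{-\omega j}.
\]
Therefore $\omega\to0$, and $n\ge1/\omega\to\infty$.

\emph{Step 1: the low levels.} We claim that
\begin{equation}\label{low}
\int_{\{u^2\le n/2\}}\Psi(u)\le C(\delta+\omega)^2 .
\end{equation}
By \eqref{dec}, $u=n^{-1/2}g+z$ with $g=\Gamma_0*\rho_n$ and $\|z\|^2\le C(\delta+\omega)$. Where $|u|\le4|z|$, we have $\Psi(u)\le\Psi(4z)$. Moreover $\int\Psi(4z)\le C\|z\|^4$, by \eqref{adams} and the bound $\Psi(st)\le s^4\Psi(t)$ for $0\le s\le1$.

On the rest of $\{u^2\le n/2\}$ we have $|u|\le\frac43n^{-1/2}|g|$. So $u^2\le\vartheta|g|$ there, with $\vartheta=2\sqrt2/3<1$, and $\Psi(u)\le Cn^{-2}g^4e^{\vartheta|g|}$. Jensen's inequality gives
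\[
\int g^4e^{\vartheta|g|}\le\int\Gamma_0^4e^{\vartheta|\Gamma_0|}<\infty .
\]
As $1/n\le\omega$, this proves \eqref{low}. Consequently $M\delta=A(u)\le C(\delta+\omega)^2+2M/n$, and so $\delta\le C\omega$.

\emph{Step 2: only levels near $n$ matter.} Let $|\Omega_j|>0$, and let $q=\min(j,n)/\max(j,n)$. Pair $u$ with $n^{-1/2}\Gamma\rho_n+j^{-1/2}\Gamma\rho_j$. By \eqref{bands} and $d_n/n\le d_j/j$,
\[
4\le(1+\delta)\big(2+2\sqrt q+4d_j/j\big).
\]
Thus $1-q\le2(1-\sqrt q)\le4\delta+4d_j/j\le Cd_j/j$. For $j\ge n/3$ this gives $d_j\ge c|j-n|$. Let $S_\Lambda=\{|u^2-n|\le\Lambda\}$. Together with \eqref{low}, we obtain
\begin{equation}\label{tight}
\int_{\R^4\setminus S_\Lambda}\Psi(u)\le Ce^{-c\Lambda}+o(1).
\end{equation}
In particular $d_j\le C$ for some $j$ with $|j-n|\le C$, and so $\omega\le C/n$. The integral in \eqref{low} is then $O(n^{-2})$. On $\{u^2>n/2\}$ the weight $n/(1+u^2)$ is at most $2$, and on $S_\Lambda$ it tends to $1$. Hence
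\begin{equation}\label{nA}
nA(u)\to M .
\end{equation}

\emph{Step 3: the constant.} Fix $\Lambda$ large and $r$ small. For $S\subset S_\Lambda$ with $M_S:=\int_Se^{u^2}\ge M/2$, let
\[
\mu=M_S^{-1}e^{u^2}\chi_S,\qquad b=\int\mu u^2=n+O(1).
\]
The oscillation of $|u|$ on $S_\Lambda$ tends to zero. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
b-o(1)=\Big(\int\mu|u|\Big)^2\le\|u\|^2\iint|\Gamma(x,y)|\mu(x)\mu(y).
\end{equation}
First take $S=S_\Lambda$. Then $\mu\le e^{n+O(1)}$, so \eqref{cs} and \eqref{bath} show that some ball $B$ of radius $r$ carries $1-o(1)$ of the mass of $\mu$.

Now take $S=S_\Lambda\cap B$. By \eqref{tight}, $M-Ce^{-c\Lambda}-o(1)\le M_S\le C$. By \eqref{robin}, on $B\times B$ we have $|\Gamma|\le4\log\frac1{|x-y|}+h_V+\eta_r$, where $\eta_r\to0$ as $r\to0$. Since $\int\mu\log\mu=b-\log M_S$, the inequalities \eqref{hls} and \eqref{cs} yield
\[
b-o(1)\le\|u\|^2\big(b-\log M_S+C_H+h_V+\eta_r\big).
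\]
Let $k\to\infty$, and then $r\to0$ and $\Lambda\to\infty$. By \eqref{M}, we get $\liminf n(\|u\|^2-1)\ge1$. With \eqref{nA}, this is the assertion.
\end{proof}

We also need a bound for functions which do not concentrate.

\begin{lemma}\label{nonconc}
For each $\eps>0$ there are $\tau\in(1,2)$ and $C$ such that $\int\Psi(\tau u)\le C$ whenever $\|u\|=1$ and $\|u\|_4\ge\eps$.
\end{lemma}

\begin{proof}
Since $\|\Gamma_0*\rho_j\|_4\le\|\Gamma_0\|_4$, \eqref{dec} gives $\eps^2\le C((N_j+1)/j-1)$. Hence $|\Omega_j|\le Ce^{-(1+c\eps^2)j}$ for $j\ge J(\eps)$. Choose $\tau^2<1+c\eps^2$ and sum over these $j$. On $\{u^2<J\}$, use $\Psi(\tau u)\le Cu^4$.
\end{proof}

\section{Compactness and the minimax level}

In this section we assume (f1) and (f2), and $L$ need not be positive. By \eqref{adams}, $I\in C^1(H^2)$. Also $f(u)\in L^2$ for $u\in H^2$, so solutions lie in $H^4$. They are therefore continuous and vanish at infinity. Let $I_\infty$ be the functional of the limit equation
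\begin{equation}\label{lim}
\Delta^2w+V_\infty w=f(w).
\end{equation}

For $\eps>0$ and $\alpha>1$ we have $tf(t)\le\eps t^2+C|t|^3(e^{\alpha t^2}-1)$. So, by H\"older's inequality and \eqref{adams}, for each $b<32\pi^2$ there is $q>2$ such that
\begin{equation}\label{sub}
2\int F(u)\le\int f(u)u\le\eps\|u\|_2^2+C_\eps\|u\|_q^3\quad\text{if }\ \|\Delta u\|_2^2+V_\infty\|u\|_2^2\le b .
\end{equation}

\begin{lemma}\label{PS}
Let $I(u_k)\to\beta$ and $I'(u_k)\to0$. Then one of the following holds:
\begin{enumerate}
\item equation \eqref{eq} has a nontrivial solution $u$ with $I(u)\le\beta$;
\item equation \eqref{lim} has a nontrivial solution $w$ with $I_\infty(w)\le\beta$;
\item $u_k\to0$ in $L^4$.
\end{enumerate}
In the third case, if $\beta<16\pi^2$, then $u_k\to0$ in $H^2$.
\end{lemma}

\begin{proof}
Let $H(t)=\frac12tf(t)-F(t)\geq0$. By (f1) and (f2),
\begin{equation}\label{H}
tf(t)\le\eps t^2+C_\eps H(t),\qquad t^2\le1+CH(t).
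\end{equation}
Since $\int H(u_k)=I(u_k)-\frac12I'(u_k)u_k\le C(1+\|u_k\|_{H^2})$, we get
\[
Q(u_k)\le\eps\|u_k\|_2^2+C_\eps(1+\|u_k\|_{H^2}).
\]
The same bound holds for $\int Wu_k^2$: use $W\le\eps$ outside a ball, and the second inequality of \eqref{H} inside it. Adding the two bounds shows that $u_k$ is bounded in $H^2$. Hence $\int H(u_k)\to\beta$ and $\int f(u_k)u_k\le C$.

Suppose that $u_k\not\to0$ in $L^4$. By Lions' vanishing lemma \cite{Li}, a subsequence satisfies $u_k(\cdot+y_k)\rightharpoonup u\ne0$, where either $y_k=0$ or $|y_k|\to\infty$. The bound on $\int f(u_k)u_k$ and Vitali's theorem give $f(u_k(\cdot+y_k))\to f(u)$ in $L^1_{\rm loc}$. So $u$ solves \eqref{eq} or \eqref{lim}. Its energy is $\int H(u)$, which is at most $\beta$ by Fatou's lemma.

Suppose that $u_k\to0$ in $L^4$, and hence in $L^q$ for all $2<q<\infty$. Then $\int Wu_k^2\to0$. Also $\int F(u_k)\to0$, because $F\le\eps(t^2+tf)+C_\eps t^4$. Thus $\|\Delta u_k\|_2^2+V_\infty\|u_k\|_2^2\to2\beta$. If $\beta<16\pi^2$, then \eqref{sub} gives $\int f(u_k)u_k\to0$, and therefore $\beta=0$.
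\end{proof}

The essential spectrum of $L$ is $[V_\infty,\infty)$. So the eigenfunctions with nonpositive eigenvalues span a finite-dimensional space $E^-$. On its $L^2$-orthogonal complement $E^+\subset H^2$, the form $Q$ is coercive. Define
\[
m_V=\inf_{\varphi\in E^+\setminus\{0\}}\ \sup_{t\ge0,\ z\in E^-}I(t\varphi+z).
\]
Since $F\geq 0$ and $F(t)/t^2\to\infty$, we have $I\to-\infty$ at infinity on every finite-dimensional subspace. In particular each supremum is attained.

\begin{lemma}\label{level}
Let $0\notin\spec L$ and $\ell(f)>0$. Then $m_V\le16\pi^2$, and the inequality is strict if $\ell(f)>\ell_V$.
\end{lemma}

\begin{proof}
Let $F^*(p)=\sup_t(pt-F(t))$, which is nondecreasing for $p\ge0$. Let $0\le v\in L^2$ satisfy $\int vL^{-1}v>0$, so that $L^{-1}v\notin E^-$. For $u=sL^{-1}v+z$ with $s\geq0$ and $z\in E^-$, we have $F(u)\ge svu-F^*(sv)$ and $Q(z)\le0$. Hence
\[
I(u)\le J(s):=\int F^*(sv)-\frac{s^2}2\int vL^{-1}v,
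\]
and so $m_V\le\sup_{s\ge0}J(s)$.

Fix $0<\ell'<\ell''<\ell(f)$. For large $t$, $F$ lies above the convex function $\phi(t)=\ell''t^{-2}e^{t^2}$. For large $p$, define $b$ by $p=\phi'(b)=2\phi(b)(b-1/b)$. Then
\[
F^*(p)\le pb-\phi(b)\le p\Big(b-\frac1{2b}\Big),\qquad b^2=\log\frac{p\sqrt{\log p}}{2\ell''}+o(1).
\]
Thus, for large $p$,
\begin{equation}\label{Fstar}
F^*(p)\le p\Big(\log\frac{p\sqrt{\log p}}{2e\ell'}\Big)^{1/2}.
\end{equation}

Let $\rho$ be the normalized restriction of $\rho_*$ to a ball $B_R$. Take $v(x)=e^N\rho(e^{N/4}(x-x_0))$ with $N\to\infty$, and put
\[
a_1=\int\rho\log\rho+\log\frac{16\pi^2}{e\ell'},\qquad
a_2=h(x_0)+4\iint\rho(x)\rho(y)\log\frac1{|x-y|}.
\]
By \eqref{robin}, $32\pi^2\int vL^{-1}v=N+a_2+o(1)$. Write $s=32\pi^2\tau/\sqrt N$. Using \eqref{Fstar} and $\sqrt{1+x}\le1+x/2$, we find, uniformly for $\frac14\le\tau\le4$,
\[
\int F^*(sv)\le32\pi^2\tau\Big(1+\frac{a_1+\log\tau+o(1)}{2N}\Big),
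\]
and therefore
\begin{equation}\label{J}
\frac{J(s)}{16\pi^2}\le1-(1-\tau)^2+\frac{\tau a_1+\tau\log\tau-\tau^2a_2+o(1)}N .
\end{equation}
For $\tau\le\frac14$, the monotonicity of $F^*$ gives $J(s)\le8\pi^2+o(1)$. For $\tau\ge4$ and large $N$, we use $F^*(p)\le p\sqrt{2\log p}$ and $sv\le\tau e^N$ to get
\[
\frac{J(s)}{16\pi^2}\le2\tau\sqrt{2+2N^{-1}\log\tau}-(1-o(1))\tau^2<0 .
\]
Letting $N\to\infty$ proves $m_V\le16\pi^2$.

Now let $\ell(f)>\ell_V$. As $R\to\infty$,
\[
a_1-a_2\to\log(16\pi^2/\ell')-1-C_H-h(x_0).
\]
By \eqref{M} we can choose $\ell'$, $x_0$ and $R$ with $a_1<a_2$. The last term of \eqref{J} is then negative near $\tau=1$. Away from $\tau=1$ it is dominated by $(1-\tau)^2$. Hence $\sup J<16\pi^2$ for large $N$.
\end{proof}

\section{Existence and nonexistence of ground states with a trapping potential}

In this section $L>0$. Let $c_V$ be the infimum of $\max I$ over all paths from $0$ to $\{I<0\}$. By \eqref{sub}, $0<c_V\le m_V$. Every nontrivial solution of \eqref{lim} satisfies the Pohozaev identity (see \cite{CLZ1})
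\begin{equation}\label{poh}
\mathcal R(w)=V_\infty,\qquad\text{so that}\qquad I_\infty(w)=\tfrac12\|\Delta w\|_2^2 .
\end{equation}
By (f2), $t\mapsto\mathcal R(tw)$ has positive derivative for $t>0$, and tends to $0$ as $t\to0$. The path in the next proof is that of Jeanjean and Tanaka \cite{JT}.

\begin{lemma}\label{path}
If $w\ne0$ and $\mathcal R(w)=V_\infty$, then $c_V\le\frac12\|\Delta w\|_2^2$. The inequality is strict if $w$ is continuous and $W\not\equiv0$.
\end{lemma}

\begin{proof}
Let $w_r(x)=w(x_1+(x-x_0)/r)$. Then
\[
I_\infty(tw_r)=\frac{t^2}2\Big(\|\Delta w\|_2^2+r^4\|w\|_2^2\big(V_\infty-\mathcal R(tw)\big)\Big).
\]
We have $t^2(V_\infty-\mathcal R(tw))\le C(1-t^2)$ for $t\le1$, and $\mathcal R(tw)-V_\infty\ge c(1-t^{-2})$ for $t\ge1$. Hence $I_\infty(tw_r)<\frac12\|\Delta w\|_2^2$ in two cases: for $t<1$ and some small $r=r_0$, and for $t>1$ and some large $r=r_1$.

Join $0$ to $w_{r_0}$ by a segment, continue along $w_r$ to $w_{r_1}$, and then follow $tw_{r_1}$ until $I<0$. Since $I\le I_\infty$, the first claim follows. For the second, choose $x_0$ and $x_1$ with $W(x_0)w(x_1)\ne0$. Then $I(w_r)<I_\infty(w_r)$ for every $r$.
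\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
We first check that $c_V<16\pi^2$. If $\ell(f)>\ell_V$, this follows from Lemma \ref{level}. If $V_\infty<\gamma^*$, choose $u$ with $\|\Delta u\|_2^2\le32\pi^2$ and $\mathcal R(u)>V_\infty$. Then $\mathcal R(tu)=V_\infty$ for some $t<1$, and Lemma \ref{path} applies.

Consider a Palais--Smale sequence at a level $\beta\le c_V$ which stays away from $0$ in $H^2$. The third case of Lemma \ref{PS} cannot occur. If $W\not\equiv0$, the second is excluded by \eqref{poh} and Lemma \ref{path}. If $W\equiv0$, it coincides with the first. So \eqref{eq} has a nontrivial solution with $I\le\beta$.

The mountain pass theorem provides such a sequence with $\beta=c_V$, so nontrivial solutions exist. They have positive energy, and by \eqref{sub} they stay away from $0$. Applying the same argument to a minimizing sequence of nontrivial solutions gives a ground state $u$ with $I(u)\le c_V$.

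Under (f3), each ray meets $\mathcal N$ exactly at the point where $I$ is maximal on that ray. Hence $\inf_{\mathcal N}I=m_V\ge c_V\ge I(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
We take $f=\ell\,\theta P'$. Here $\theta$ is smooth, even and nondecreasing on $[0,\infty)$, with $0<\theta<1$ and $\theta(\infty)=1$. It will be specified below.

The function $P'(t)/t=2t^2e^{t^2}(1+t^2)^{-2}$ is strictly increasing in $|t|$, so (f1) and (f3) hold. Also $F\le\ell\theta P$, and $F/P\to\ell$ at infinity. Thus $\ell(f)=\bar\ell(f)=\ell$. Moreover $tf/F\ge tP'/P>2$, and $tP'/P$ tends to $4$ at zero and is asymptotic to $2t^2$ at infinity. This gives the Ambrosetti--Rabinowitz condition and $F\le M_0|f|$ at infinity. For every $K>0$ and $v\in H^2$,
\begin{equation}\label{Fbound}
\int F(v)\le\ell_V\Big(\theta(K)A(v)+K^{-2}\int\Psi(v)\Big).
\end{equation}

Let $\Sigma=\{u:\int\Psi(u)=M\}$, a set which meets every ray. By Theorem \ref{T1} there are $a_0>0$ and a nondecreasing function $\eta\geq0$ on $(0,a_0]$, with $\eta(0+)=0$ and $\eta(a_0)+Ma_0<\frac12$, such that
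\begin{equation}\label{eta}
\tfrac12Q(u)\ge16\pi^2+\ell_V(1-\eta(a))\,a\quad\text{if }u\in\Sigma\text{ and }a=A(u)\le a_0 .
\end{equation}
We also have
\begin{equation}\label{AK}
A(u)\le C_K\|u\|_4^4+K^{-2}\int\Psi(u)\quad\text{for all }K>0 .
\end{equation}
So there is $\eps>0$ such that $\|u\|_4\ge2\eps$ whenever $u\in\Sigma$ and $A(u)>a_0$. Take $\tau$ and $C_*\ge M$ from Lemma \ref{nonconc} for this $\eps$. Fix $K_0$ with $2\ell_VC_*K_0^{-2}<16\pi^2(\tau^2-1)$. We now choose $\theta$ so that
\[
\theta(K_0)\le K_0^{-2},\qquad \theta(t)<1-\eta(1/t)-M/t\quad\text{for }t\ge1/a_0 .
\]
This is possible because the last expression is nondecreasing in $t$, exceeds $\frac12$, and tends to $1$.

Let $u\in\Sigma$. If $a=A(u)\le a_0$, then \eqref{eta} and \eqref{Fbound} with $K=1/a$ give $I(u)>16\pi^2$. If $A(u)>a_0$, put $v=u$ when $\|u\|\ge2$, and $v=\tau u/\|u\|$ otherwise. Then $\|v\|\ge\tau$ and $A(v)\le\int\Psi(v)\le C_*$. By \eqref{Fbound} with $K=K_0$, we get $I(v)>16\pi^2$.

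So the maximum of $I$ on every ray exceeds $16\pi^2$, that is, $I>16\pi^2$ on $\mathcal N$. On the other hand, $\inf_{\mathcal N}I=m_V\le16\pi^2$ by Lemma \ref{level}.
\end{proof}

\section{Ground states with a constant potential at the threshold}

We first bound the Adams ratio along concentrating sequences.

\begin{lemma}\label{ratio}
If $\|\Delta v_k\|_2^2\le32\pi^2$, $\|v_k\|_2=1$ and $\|v_k\|_4\to0$, then $\limsup\mathcal R(v_k)\le\kappa\,\bar\ell(f)$.
\end{lemma}

\begin{proof}
We may assume $\bar\ell(f)<\infty$. Since $F\le(\bar\ell(f)+\eps)P+\eps t^2+C_\eps t^4$, it suffices to prove $\limsup2A(v_k)\le\kappa$. We may also assume $A(v_k)\ge c$. Then \eqref{AK} gives $A(v_k)/\int\Psi(v_k)\to0$.

Choose dilations $u_k=v_k(r_k\,\cdot)$ with $\int\Psi(u_k)=16\pi^2\kappa$. Then $A(u_k)\to0$ and $\|\Delta u_k\|_2^2\le32\pi^2$. Theorem \ref{T1} with $V\equiv1$ gives $\frac12\|u_k\|_2^2\ge(\kappa^{-1}-o(1))A(u_k)$. Finally, $A(u_k)/\|u_k\|_2^2=A(v_k)$.
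\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) For $0<\gamma<\kappa\ell(f)$, Theorem \ref{T2}(a) and \eqref{poh} give $u$ with $\mathcal R(u)=\gamma$ and $\|\Delta u\|_2^2<32\pi^2$. Hence $\gamma^*\ge\gamma$.

(b) Let $\gamma_k\uparrow\gamma^*$, and let $u_k$ be ground states for $V\equiv\gamma_k$. Then $\mathcal R(u_k)=\gamma_k$ and $\int H(u_k)=\frac12\|\Delta u_k\|_2^2<16\pi^2$. By \eqref{H} and $\gamma_k\|u_k\|_2^2\le\int f(u_k)u_k$, both $s_k=\|u_k\|_2^2$ and $\int f(u_k)u_k$ are bounded. So a subsequence is a Palais--Smale sequence for $V\equiv\gamma^*$ at a level $\beta\le16\pi^2$.

The functions $v_k(x)=u_k(s_k^{1/4}x)$ satisfy $\|v_k\|_2=1$ and
\[
\Delta^2v_k=s_k\big(f(v_k)-\gamma_kv_k\big).
\]
By Lemma \ref{ratio}, $v_k\not\to0$ in $L^4$. After translating and passing to a subsequence, $v_k\rightharpoonup v\ne0$.

Suppose that $s_k\to0$ along a subsequence. Since $s_k\int f(v_k)v_k\le C$, we have $s_kf(v_k)\to0$ in $L^1_{\rm loc}$. Then $\Delta^2v=0$, which is impossible for $0\ne v\in H^2$. Hence $\|u_k\|_4^4=s_k\|v_k\|_4^4\not\to0$, and Lemma \ref{PS} yields a nontrivial solution $u$ with energy at most $16\pi^2$. By \eqref{poh}, it attains $\gamma^*$.

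Every nontrivial solution $w$ has $\mathcal R(w)=\gamma^*$. Since $\mathcal R(tw)$ is strictly increasing in $t$, the definition of $\gamma^*$ forces $\|\Delta w\|_2^2\ge32\pi^2$. So $u$ is a ground state.

(c) Take $f$ from Theorem \ref{T2}(b) with $V\equiv\kappa\ell$, for which $\ell_V=\ell$. Theorem \ref{T2}(a) then forces $\gamma^*\le\kappa\ell$, and part (a) above gives equality.
\end{proof}

\section{Existence of ground states with an indefinite potential}

Here we assume (f1), (f3) and \eqref{tail}. We use an inequality of Szulkin and Weth \cite{SW}: if $I'(u)=0$, then
\begin{equation}\label{sw}
I(tu+z)\le I(u)+\tfrac12Q(z)\qquad(t\ge0,\ z\in H^2).
\end{equation}
The same holds for $I_\infty$, with $V_\infty$ in place of $V$. To check it, put $v=tu+z$. The left side minus the right side equals
\[
\int\Big(\frac{f(u)}{2u}(v^2-u^2-z^2)+F(u)-F(v)\Big),
\]
where the quotient is $0$ at $u=0$. Where $uv\ge0$, the integrand is nonpositive because $F(s)$ is a convex function of $s^2$ on each half-line. Where $uv<0$, it is nonpositive because $z^2\ge v^2$ and $2F(u)\le uf(u)$.

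\begin{lemma}\label{strict}
If $w$ is a nontrivial solution of \eqref{lim}, then $m_V<I_\infty(w)$.
\end{lemma}

\begin{proof}
We first show that $w$ and the elements of $E^-$ decay exponentially. Let $\psi$ be $w$ or an eigenfunction in $E^-$. Then $\psi$ is bounded and $\psi=G*(q\psi)$. Here $G$ is the kernel of $(\Delta^2+\nu)^{-1}$ for some $\nu>0$, and $q$ is bounded and vanishes at infinity. For small $\eps>0$, the numbers $b_n=\sup e^{2\eps\min(|x|,n)}|\psi(x)|$ satisfy
\[
b_n\le\|e^{2\eps|\cdot|}G\|_1\Big(C_R+b_n\sup_{|x|>R}|q|\Big).
\]
Taking $R$ large shows that $b_n$ is bounded, so $|\psi|\le Ce^{-2\eps|x|}$.

Suppose that $m_V\ge I_\infty(w)$, and let $w_y=w(\cdot-y)$. For large $|y|$ we have $Q(w_y)>0$, so $w_y\notin E^-$. Hence there are $t\ge0$ and $z\in E^-$ with $I(tw_y+z)\ge I_\infty(w)>0$.

Since $Q(tw_y+z)\le Ct^2$, we get $t\ge c$ and $\int F(tw_y+z)\le Ct^2$. Fix a ball $B$ so large that $\|\cdot\|_{L^2(B)}$ is a norm on $E^-$. From $F(s)\ge s^2-C$ we obtain $\|z\|_{L^2(B)}\le Ct$, and therefore $|z(x)|\le Cte^{-2\eps|x|}$. Now \eqref{sw} for $I_\infty$ gives
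\[
0\le I(tw_y+z)-I_\infty(w)\le\tfrac12Q(z)-\frac{t^2}2\int Ww_y^2-t\int Ww_yz .
\]
As $Q(z)\le0$, it follows that $\int Ww_y^2\le Ce^{-\eps|y|}$. After enlarging $C$, this holds for all $y$. Multiplying by $e^{\eps|y|/2}$ and integrating in $y$, we find
\[
\int We^{\eps|x|/2}\,dx\int w^2e^{-\eps|x|/2}\,dx<\infty ,
\]
which contradicts \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We have $m_V<16\pi^2$. Under the second hypothesis this is Lemma \ref{level}. Under the first, Theorem \ref{T2}(a) gives a nontrivial solution of \eqref{lim} with energy below $16\pi^2$, and Lemma \ref{strict} applies.

By \eqref{sub}, $I\ge\beta_0>0$ on a small sphere of $E^+$. Also $I\le0$ on $E^-$. For each $\varphi\in E^+\setminus\{0\}$, the linking theorem without the Palais--Smale condition \cite[Chapter 2]{W} gives a Palais--Smale sequence at a level between $\beta_0$ and $\sup_{t\ge0,\,z\in E^-}I(t\varphi+z)$. A diagonal choice gives one at a level $\beta\in[\beta_0,m_V]$.

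The third case of Lemma \ref{PS} is impossible since $0<\beta<16\pi^2$. The second is excluded by Lemma \ref{strict}. So there is a nontrivial solution with energy at most $m_V$.

Conversely, every nontrivial solution $u$ has $Q(u)=\int f(u)u>0$, so $u\notin E^-$. By \eqref{sw}, $I(u)\ge m_V$. The solution we found is therefore a ground state.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use the potential $V-\lambda$ and the nonlinearity $f(t)=\lambda t(e^{2t^2}-1)$, which satisfies (f1) and (f3) with $\alpha_0=2$. Here $\ell(f)=\infty$, so $\gamma^*=\infty$ by Theorem \ref{T3}(a). Now apply Theorems \ref{T2}(a) and \ref{T4}.
\end{proof}

\end{document}
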